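\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\E{\mathfrak E}
\newcommand\m{\mathfrak m}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\td{\tilde}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ep{\epsilon}
\newcommand\om{\omega}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ad{\operatorname{ad}}
\newcommand\slt{\mathfrak{sl}_2}

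\begin{document}
\title{Non-symmetric Askey--Wilson functions of arbitrary rank\\
as finite sums of symmetric ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koornwinder and Mazzocco expressed the rank one case of Stokman's Cherednik
kernel as a combination, with Laurent polynomial coefficients, of two symmetric
Askey--Wilson functions, one of them with shifted parameters. We prove that an
expression of this kind exists in every rank $n$, with at most $(2n+1)2^nn!$
terms. If rational coefficients are allowed, then the least possible number of
terms is exactly $2^nn!$. We also give, in every rank, explicit formulas for the
components of the kernel belonging to the linear characters of the finite Hecke
algebra, an operator formula for the whole kernel, and the transformation
formulas under the symmetries $t_2$ and $t_4$.
\end{abstract}

\section{Introduction}
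This paper is about the Cherednik kernel $\E(\ga;z)$ for the double affine Hecke
algebra (DAHA) of type $\check{C_n}C_n$. It was constructed by Stokman
\cite{St03}, following Cherednik's work \cite{Ch} on reduced root systems. We
call it the non-symmetric Askey--Wilson (AW) function of rank $n$, and we call
its symmetrization $\E^+$ the symmetric AW function. For $n=1$ Koornwinder \&
Mazzocco \cite[Theorem 7.4]{KM} proved that
\begin{multline}\label{KM}
\E(\ga;z;a,b,c,d)=\E^+(\ga;z;a,b,c,d)\\
-\frac{q\td a\;\ga^{-1}(1-\td a\ga)(1-\td b\ga)\;z^{-1}(1-az)(1-bz)}
{b(1-ab)(1-qab)(1-ac)(1-ad)}\;\E^+(\ga;z;qa,qb,c,d).
\end{multline}

The two terms in \eqref{KM} belong to the two characters of the finite Hecke
algebra. For $n\ge2$ this algebra has four linear characters, and we will see
that each of them again gives a symmetric AW function with shifted parameters.
But now there are also representations of higher dimension, and the splitting
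into isotypic parts no longer leads to a formula like \eqref{KM}. Our main
result, Theorem \ref{main}, is that such a formula nevertheless exists. In every
rank we have
\[
\E(\ga;z;a,b,c,d,t)=\sum_h f_h(\ga,z)\,
\E^+(\ga;z;q^{h_1}a,q^{h_2}b,q^{h_3}c,q^{h_4}d,q^{h_5}t),
\]
where $h$ runs over at most $(2n+1)2^nn!$ elements of $\ZZ_{\ge0}^5$ and the
$f_h$ are Laurent polynomials. As in \eqref{KM}, no operators are applied, the
arguments are not shifted, and there are no denominators depending on $\ga$ or
$z$. With rational coefficients, $2^nn!$ terms are necessary and sufficient.
For $n\ge2$ the proof gives the existence of the $f_h$, but no closed form.

Some of our preparatory results have well-known models. Theorem \ref{shift}
extends to the kernel the Weyl character formula for Koornwinder polynomials
\cite{St00}, \cite[\S5.8]{Mac}. It is the analogue of the shift principle for
the Dunkl kernel. The idea of recovering a non-symmetric kernel by applying an
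operator to a symmetric one is found in Opdam \cite{Op}, and it was combined
with the shift principle for dihedral groups in \cite{DDY}. Related are the
non-symmetric shift operators of Opdam \& Toledano Laredo \cite{OT} and of van
Horssen \& Schl\"osser \cite{HS}. The latter authors use the polynomial case of
\eqref{KM}. They point out, referring to \cite{Sch}, that the diagonalization on
which their method rests can already fail in rank two.

The proof of the main result comes down to showing that a certain Casoratian,
evaluated at an arbitrary point $(\ga,z)$, does not vanish identically in the
parameters. We show this at $t=q^{-m}$ with $m$ large. There $\E^+$ splits into
$n!$ pieces built from rank one functions, which resemble Chalykh's
Baker--Akhiezer functions \cite{Cha}. The pieces are then separated by means of
the difference Galois group of a contiguous relation in rank one.

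The contents are as follows. Section 2 recalls the DAHA, the Koornwinder
polynomials and the kernel. Section 3 extends the symmetries in
\cite[Theorems 6.1, 7.6]{KM} to rank $n$. Section 4 gives the explicit formulas.
Section 5 deals with contiguous relations and Section 6 with the Casoratian. The
main theorem follows in Section 7. Appendix A treats the dependence of the
kernel on the parameters, and Appendix B the Galois group.

\paragraph{Conventions}
We fix $q\in(0,1)$ and use the notation of \cite{GR}. A \emph{parameter} is a
tuple $k=(a,b,c,d,t)\in(\CC^*)^5$ together with a square root $\td a$ of
$q^{-1}abcd$. So the parameters form a torus with coordinates $a,b,c,\td a,t$.
We call $k$ \emph{generic} if $q,a,b,c,d,t$ are multiplicatively independent,
and we assume this unless stated otherwise. The dual parameter
$\td k=(\td a,\td b,\td c,\td d,t)$ is given by $\td a\td b=ab$,
$\td a\td c=ac$, $\td a\td d=ad$, with square root $a$. A tilde on a function or
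operator means that $k,z$ are replaced by $\td k,\ga$.

A \emph{shift} is an $h\in\ZZ^5$ with $h_1+\dots+h_4$ even. We put
$q^hk:=(q^{h_1}a,\dots,q^{h_5}t)$, with square root
$q^{(h_1+\dots+h_4)/2}\td a$. Two shifts occur often:
\[
\beta:=(1,1,0,0,0),\qquad \rho:=(1,1,0,0,1).
\]
Finally, $\cA:=\CC[\ga_1^{\pm1},\dots,\ga_n^{\pm1},z_1^{\pm1},\dots,z_n^{\pm1}]$,
$\cK$ is its field of fractions, and $N:=2^nn!$.

\section{The DAHA of type $\check{C_n}C_n$ and its special functions}
\subsection{The basic representation}
We follow \cite{Sa}, \cite{St03}, with the $T_i$ scaled as in \cite{KM}. Our $t$
is the $t^2$ of \cite{St03}. Let $s_0$ send $z_1$ to $q/z_1$, let $s_i$
($0<i<n$) exchange $z_i$ and $z_{i+1}$, and let $s_n$ invert $z_n$. These
generate the affine Weyl group $W_a$. The subgroup
$W=\langle s_1,\dots,s_n\rangle$ has order $N$. Put
\[
\begin{array}{lll}
z^{\al_0}=q/z_1^2,\quad&g_0=(1-c/z_1)(1-d/z_1),\quad&\tau_0=-cd/q,\\
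z^{\al_i}=z_i/z_{i+1},\quad&g_i=1-tz_i/z_{i+1},&\tau_i=t\qquad(0<i<n),\\
z^{\al_n}=z_n^2,&g_n=(1-az_n)(1-bz_n),&\tau_n=-ab,
\end{array}
\]
and
\begin{gather*}
\partial_i:=(1-z^{\al_i})^{-1}(s_i-1),\qquad T_i:=\tau_i+g_i\partial_i,\\
Y_i:=\td a^{-1}t^{i-n}\,T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0
T_1^{-1}\cdots T_{i-1}^{-1}.
\end{gather*}
The $T_i$ satisfy the braid relations and $(T_i-\tau_i)(T_i+1)=0$, and the $Y_i$
commute. The DAHA $H_k$ is generated by the $T_i$ and the $z_j^{\pm1}$. It acts
faithfully on the Laurent polynomials. It has the basis $z^\mu T_wY^\nu$
($\mu,\nu\in\ZZ^n$, $w\in W$), with structure constants which are Laurent
polynomials in $k$.

For an affine root $\al=v\al_i$ put $g_\al:=vg_i$ and
$\cC_\al:=g_\al/(1-z^\al)$. If $\al>0$, then $g_\al$ is a product of factors
\begin{equation}\label{gfactors}
1-q^jez_i^{\pm1}\quad(e\in\{a,b,c,d\})\qquad\text{or}\qquad
1-q^jtz_i^{\pm1}z_l^{\pm1},\qquad\text{with } j\ge0.
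\end{equation}
Let $\cD$ be the nil-Hecke algebra, generated by the $\partial_i$ and the
$z_j^{\pm1}$. It does not depend on $k$, and it contains $W_a$ and all the $H_k$.

\begin{lemma}\label{nil}
Every element of $\cD$ is a finite sum $\sum_{v\in W_a}r_vT_v$, where $r_v$ is a
Laurent polynomial in $z$ and $k$ divided by a product of factors $g_\al$ with
$\al>0$.
\end{lemma}
\begin{proof}
The $\partial_i$ are the $T_i$ at $k=0$. So they satisfy the braid relations and
$\partial_i^2=-\partial_i$. Also
$\partial_i\circ f=(s_if)\partial_i+(\partial_if)$. Hence the $\partial_v$
($v\in W_a$) span $\cD$ over $\CC[z^{\pm1}]$. Moreover $T_v$ equals
$(\prod g_\al)\partial_v$, with product over the $\al>0$ for which
$v^{-1}\al<0$, plus a combination of shorter $\partial_u$ with Laurent
polynomial coefficients. Invert this triangular system.
\end{proof}

\subsection{Koornwinder polynomials}
For the facts in this subsection see \cite{Ko}, \cite{vD}, \cite{Sa},
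\cite{St00} and \cite[Ch.~5]{Mac}. Put $\hat z:=(at^{n-i})_{i=1}^n$ and
$\hat\ga:=(\td at^{n-i})_{i=1}^n$. The monic Koornwinder polynomials
$P_\la(z;k)$, indexed by partitions $\la$ of length $\le n$, are symmetric in
$a,b,c,d$. If all five parameters have modulus $<1$, then they are orthogonal on
the unit torus. We have
\begin{multline}\label{eval}
P_\la(\hat z)=\prod_i
\frac{(\td a^2t^{n-i},abt^{n-i},act^{n-i},adt^{n-i};q)_{\la_i}}
{(at^{n-i})^{\la_i}\,(\td a^2t^{2(n-i)};q)_{2\la_i}}\\
\times\prod_{i<j}
\frac{(\td a^2t^{2n-i-j+1};q)_{\la_i+\la_j}\,(t^{j-i+1};q)_{\la_i-\la_j}}
{(\td a^2t^{2n-i-j};q)_{\la_i+\la_j}\,(t^{j-i};q)_{\la_i-\la_j}}\,.
\end{multline}

The non-symmetric Koornwinder polynomials $E_\mu$ ($\mu\in\ZZ^n$), normalized by
$E_\mu(\hat z^{-1})=1$, form a basis of $\CC[z^{\pm1}]$. They satisfy
$Y_iE_\mu=(\hat\ga_\mu)_iE_\mu$. For a partition $\la$ we have
$\hat\ga_\la=q^\la\hat\ga$, and $\hat\ga_\mu\in W\hat\ga_\la$ if $\mu\in W\la$.
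The operator $Y_i$ preserves the span of the monomials with exponent in the
convex hull of $W\la$, and on this span it multiplies the coefficient of $z^\la$
by $(\hat\ga_\la)_i$.

Let $\chi=(\ep,\ep,0,0,\eta)$ with $\ep,\eta\in\{0,1\}$. With this shift we
associate a linear character of the finite Hecke algebra. It sends $T_n$ to
$\tau_n$ or $-1$ according as $\ep=0$ or $1$, and $T_i$ ($0<i<n$) to $t$ or $-1$
according as $\eta=0$ or $1$. Let $e_\chi$ be the corresponding idempotent. Put
$\la_\chi:=(\ep+\eta(n-i))_{i=1}^n$ and
\begin{align*}
\de_\chi(z)&:=\prod_i\big(z_i^{-1}(1-az_i)(1-bz_i)\big)^\ep
\prod_{i<j}\big(z_i^{-1}(1-tz_i/z_j)(1-tz_iz_j)\big)^\eta,\\
J_\chi&:=\prod_{r=0}^{n-1}\frac{1-t^{r+1}}{1-t}\,
\big((ab)^\ep t^{\eta r}-(ab)^{1-\ep}t^{(1-\eta)r}\big).
\end{align*}
Let $\cC$ be the product of the $\cC_\al$ over the positive roots of $W$. Then
(see \cite[\S5.5]{Mac})
\begin{equation}\label{idem}
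e_\chi f=\frac{\de_\chi(z)}{J_\chi}\sum_{w\in W}
w\Big(\frac{\cC(z^{-1})}{\de_\chi(z^{-1})}\,f\Big).
\end{equation}
For $\mu\in W\la$ we have $e_0E_\mu=P_\la/P_\la(\hat z)$, and the Weyl character
formula \cite[\S\S5.7, 5.8]{Mac} states that
\begin{equation}\label{weyl}
e_\chi E_\mu\in\CC\;\de_\chi(z)\,P_{\la-\la_\chi}(z;q^\chi k).
\end{equation}
The right-hand side is read as $0$ if $\la-\la_\chi$ is not a partition.

\subsection{Askey--Wilson functions of rank $n$}
Define the Gaussian by $G_e(z):=\prod_i(ez_i,ez_i^{-1};q)_\infty^{-1}$.

\begin{prop}[Stokman {\cite[Theorems 5.17, 6.2, 6.9, (6.6), (6.9)]{St03}}]
\label{kernel}
There is a unique function $\E_k(\ga;z)=\E(\ga;z;k)$ such that
$\E_k/(G_{q/\td d}(\ga)G_{q/d}(z))$ is holomorphic on $(\CC^*)^{2n}$,
$\E_k(\hat\ga^{-1};\hat z^{-1})=1$, and
\begin{equation}\label{defeq}
T_i\E_k=\td T_i\E_k,\qquad Y_i\E_k=\ga_i^{-1}\E_k,\qquad
\td Y_i\E_k=z_i^{-1}\E_k\qquad(1\le i\le n).
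\end{equation}
It satisfies $\E_k(\ga;z)=\E_{\td k}(z;\ga)$ and
$\E_k(\hat\ga_\mu^{-1};z)=E_\mu(z)$. It has a locally uniformly convergent
expansion
\begin{equation}\label{series}
\frac{\E_k(\ga;z)}{G_{q/\td d}(\ga)G_{q/d}(z)}=\sum_{\mu\in\ZZ^n}\kappa_\mu\,
E_\mu(\ga;\td a,\td b,\td c,q/\td d,t)\,E_\mu(z;a,b,c,q/d,t)
\end{equation}
with explicit coefficients, among which
\[
\kappa_0=\prod_{r=0}^{n-1}
\frac{(bct^r,qat^r/d,qbt^r/d,qct^r/d,qt^{-r}/(ad);q)_\infty}
{(qabct^{n-1+r}/d;q)_\infty}\,.
\]
\end{prop}

In Appendix A we check that \eqref{series} is meromorphic in $k$, and regular
for generic $k$ as well as for $t=1$ with $a,b,c,d$ generic. Hence identities
proved for a restricted range of parameters extend by continuation. We will need
the uniqueness statement only in such a range.

The symmetric AW function is $\E_k^+:=e_0\E_k=\td e_0\E_k$. It is $W$-invariant
in both variables, and
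\begin{equation}\label{polred}
\E_k^+(q^\la\hat\ga;z)=P_\la(z;k)/P_\la(\hat z;k).
\end{equation}

\section{Symmetries of Askey--Wilson functions of rank $n$}
Let us call a function \emph{diagonal for $k$} if it has a locally uniformly
convergent expansion
\[
G_{q/\td d}(\ga)G_{q/d}(z)\sum_\la\nu_\la\,
P_\la(\ga;\td a,\td b,\td c,q/\td d,t)\,P_\la(z;a,b,c,q/d,t).
\]
By applying $e_0\td e_0$ to \eqref{series} we see that $\E_k^+$ is diagonal
for $k$.

\begin{lemma}\label{diag}
Let $a,b,c,q/d,t$ have modulus $<1$. If $F$ is diagonal for $k$ and
$F(\hat\ga;z)$ is a constant $C$, then $F=C\,\E_k^+$.
\end{lemma}
\begin{proof}
The function $F-C\E_k^+$ is diagonal and vanishes at $\ga=\hat\ga$. By
orthogonality in $z$ its coefficients satisfy $\nu_\la P_\la(\hat\ga)=0$, and
$P_\la(\hat\ga)\ne0$ by \eqref{eval}.
\end{proof}

The next theorem gives the action of the automorphisms called $t_4$ and $t_2$
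in \cite{KM}.

\begin{theorem}\label{symm}
We have
\begin{align}
\E(\ga;z;a,b,c,d,t)&=\frac{G_c(\hat z)}{G_{q/d}(\hat z)}\,
\frac{G_{q/d}(z)}{G_c(z)}\,\E(\ga;z;a,b,q/d,q/c,t),\label{t4}\\
\E(\ga;z;a,b,c,d,t)&=\frac{G_{\td c}(\hat\ga)}{G_{q/\td d}(\hat\ga)}\,
\frac{G_{q/\td d}(\ga)}{G_{\td c}(\ga)}\,\E(\ga;z;b,a,c,d,t),\label{t2}
\end{align}
where the square roots on the right are $\td b$ and $\td a$, respectively. The
same formulas hold for $\E^+$, which is moreover symmetric in $b$ and $c$.
\end{theorem}
\begin{proof}
The function $G_c/G_{q/d}$ is $W$-invariant. By the one-variable computation in
\cite[Lemma 4.4]{KM}, conjugation by it sends $T_0(c,d)$ to
$q^{-1}cd\,T_0(q/d,q/c)$. Since $\td a/\td b=q^{-1}cd$, it sends the $Y_i$ for
$k$ to the $Y_i$ for $(a,b,q/d,q/c,t)$. The dual of the latter parameter is
$(\td b,\td a,\td c,\td d,t)$, which has the same $\td T_i$ and $\td Y_i$ as
$\td k$. So the right-hand side of \eqref{t4} has the properties which
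characterize $\E_k$. Formula \eqref{t2} follows by duality, and $e_0$ can be
applied to both formulas.

The exchange of $b$ and $c$ exchanges $\td b$ and $\td c$ and fixes
$\td a,\td d$. So it does not change the class of diagonal functions, and the
last statement follows from Lemma \ref{diag}.
\end{proof}

Consequently $\E_k^+/(G_{q/\td d}(\ga)G_{q/d}(z))$ changes only by a nonzero
constant factor under any permutation of $a,b,c,q/d$, with $\td a/d$ kept fixed.

\section{Symmetric and anti-symmetric parts}
For $\chi=(\ep,\ep,0,0,\eta)$ put $m_r:=\ep+\eta r$ and
\begin{equation}\label{D}
D_\chi:=\prod_{r=0}^{n-1}(ab)^\ep
\Big(\frac{t^{2r}(t^{r+1};q)_{r+1}}{1-t}\Big)^{\!\eta}\,
\frac{(abt^r;q)_{m_r+\ep}\,(act^r,adt^r;q)_{m_r}}{(q^{m_r}t^{2r}a\td a)^{m_r}}\,.
\end{equation}
Also put
\[
Q(\ga,y):=\prod_i(\ga_i-y_i)\prod_{i<j}(y_i+y_i^{-1}-\ga_j-\ga_j^{-1}).
\]

\begin{theorem}\label{shift}
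For each $\chi$ we have
\begin{align}
e_\chi\E_k&=\frac{J_0}{J_\chi D_\chi}\,\td\de_\chi(\ga)\,\de_\chi(z)\,
\E^+_{q^\chi k}\,,\label{part}\\
\E_k^+&=S_\chi\,\E^+_{q^\chi k}\,,\qquad\text{where }
S_\chi:=D_\chi^{-1}\,\td\de_\chi(Y)\circ\de_\chi(z)\in H_k.\label{back}
\end{align}
The whole kernel is given by
\begin{equation}\label{whole}
\E_k=\frac{J_0}{D_\rho}\,Q(\ga,Y)\big(\de_\rho(z)\,\E^+_{q^\rho k}\big)
=\frac{J_0}{\td\de_\rho(\ga^{-1})}\,Q(\ga,Y)\,\E_k^+.
\end{equation}
\end{theorem}
For $n=1$ the sum of the two cases of \eqref{part} is \eqref{KM}.
\begin{proof}
We may assume that the parameters are as in Lemma \ref{diag}. By \eqref{defeq}
we have $T_w\E_k=\td T_{w^{-1}}\E_k$ for $w\in W$. Hence
$e_\chi\E_k=\td e_\chi\E_k=e_\chi\td e_\chi\E_k$. The shift $\chi$ commutes with
duality and fixes $d$ and $\td d$. So \eqref{series} and \eqref{weyl} show that
$e_\chi\E_k/(\td\de_\chi\de_\chi)$ is diagonal for $q^\chi k$. (Divided
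differences, and division by a fixed common holomorphic factor, preserve locally
uniform convergence.) The point $\hat\ga$ for $q^\chi k$ is the point
$\hat\ga_{\la_\chi}$ for $k$, and $e_\chi E_{\la_\chi}\in\CC\de_\chi$. Thus Lemma
\ref{diag} gives $e_\chi\E_k=C\,\td\de_\chi\de_\chi\E^+_{q^\chi k}$ for some
constant $C$. By \eqref{idem} in the variable $\ga$ this reads
\begin{equation}\label{wsum}
\sum_{\ga'\in W\ga}\frac{\td\cC(\ga'^{-1})}{\td\de_\chi(\ga'^{-1})}\,
\E_k(\ga';z)=CJ_\chi\,\de_\chi(z)\,\E^+_{q^\chi k}(\ga;z).
\end{equation}
The operator $\td\de_\chi(Y)$ removes the denominators on the left. Therefore
\[
J_0\,\E_k^+=CJ_\chi\,\td\de_\chi(Y)\big(\de_\chi\E^+_{q^\chi k}\big).
\]
Put $\ga=\hat\ga_{\la_\chi}$ and compare the coefficients of $z^{\la_\chi}$.
This gives
\[
\frac{J_0}{CJ_\chi}=(ab)^{\ep n}\,t^{\eta n(n-1)}\;
\td\de_\chi(\hat\ga_{\la_\chi})\,P_{\la_\chi}(\hat z).
\]
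We evaluate the right-hand side by \eqref{eval}, indexing by $r=n-i$ and
$r'=n-j$. Apart from monomials, a pair $r>r'$ contributes
\[
\frac{(\td a^2t^{r+r'+1};q)_{m_r+m_{r'+1}}}{(\td a^2t^{r+r'};q)_{m_r+m_{r'}}}\;
\frac{(t^{r-r'+1};q)_{\eta(r-r'+1)}}{(t^{r-r'};q)_{\eta(r-r')}}\,.
\]
The product over $r'$ telescopes. It cancels the remaining factor
$(\td a^2t^r;q)_{m_r+\ep}/(\td a^2t^{2r};q)_{2m_r}$ involving $\td a^2$, and we
are left with $D_\chi$. This proves \eqref{part} and \eqref{back}.

A nontrivial permutation sends some $i$ to a larger $j$. Hence
$Q(\ga,(w\ga)^{-1})=0$ for $1\ne w\in W$, where the first product in $Q$ takes
care of the pure sign changes. Furthermore
$Q(\ga,\ga^{-1})=\td\de_\rho(\ga^{-1})/\td\cC(\ga^{-1})$. So \eqref{whole}
results from applying $Q(\ga,Y)$ to \eqref{wsum} for $\chi=\rho$ and for
$\chi=0$.
\end{proof}

\section{Contiguous relations}
Put $\Lambda_k:=\sum_{w\in W}\cA\,T_w\E_k$ and $\cV_k:=\cK\Lambda_k$. Since
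$z^\mu T_wY^\nu\E_k=z^\mu\ga^{-\nu}T_w\E_k$, we have $\Lambda_k=H_k\E_k$. By
duality also $\Lambda_k=\td H_k\E_k$.

\begin{lemma}\label{basis}
The $T_w\E_k$ $(w\in W)$ form a $\cK$-basis of $\cV_k$. An element of
$\Lambda_k$ which vanishes for all $\ga=\hat\ga_\mu^{-1}$ is zero. For every
shift $h$ we have $\cV_{q^hk}=\cV_k$.
\end{lemma}
\begin{proof}
If $U\in H_k$ and $U\E_k$ vanishes for all $\ga=\hat\ga_\mu^{-1}$, then
$UE_\mu=0$ for all $\mu$, so $U=0$. This gives the first two statements.

By Lemma \ref{nil} the space $\cV_k$ is stable under $W_a$. So, by
\eqref{whole}, it is the $\cK$-span of the functions $\E_k^+(\ga;q^\mu z)$. Now
\eqref{back} gives $\cV_k\subset\cV_{q^\chi k}$, and these spaces have the same
dimension. A Gaussian changes by a rational factor when its argument or its
index is multiplied by a power of $q$. Hence, by Theorem \ref{symm}, the space
$\cV_k/(G_{q/\td d}(\ga)G_{q/d}(z))$ is symmetric in $a,b,c,q/d$. It is
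therefore unchanged when $t$, or any two of $a,b,c,q/d$, are multiplied by $q$.
These operations generate all shifts.
\end{proof}

\begin{lemma}\label{incl}
We have $\Lambda_k\subset\Lambda_{q^\rho k}$. The coefficients of $T_v\E_k$ in
the basis $T_w\E_{q^\rho k}$ are rational in $k$. These coefficients, and $\E_k$
itself, are regular at $t=q^{-m}$ $(m\ge1)$ for generic $a,b,c,d$.
\end{lemma}
\begin{proof}
By \eqref{whole} and Lemma \ref{nil} the coefficients lie in
$\CC(z)[\ga^{\pm1}]$. By duality and $T_w\E=\td T_{w^{-1}}\E$ they also lie in
$\CC(\ga)[z^{\pm1}]$. So they lie in $\cA$, and the denominators $g_\al$ cancel.
The remaining denominator is $D_\rho(k)J_0(q^\rho k)$. It does not vanish at
$t=q^{-m}$, because $(q^{-m(r+1)};q)_{r+1}\ne0$. The regularity of $\E_k$
follows by induction on $m$, starting from $t=1$.
\end{proof}

For $\mathbf i\in\ZZ_{\ge0}^5$ put
\[
h(\mathbf i):=\rho+i_1\beta+i_2(1,0,1,0,0)+i_3(1,0,0,1,0)+i_4(1,1,1,1,0)
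+i_5(0,0,0,0,1).
\]
For a point $X\in(\CC^*)^{2n}$ let $\cA_X\subset\cK$ be the ring of rational
functions which are regular at $X$.

\begin{prop}\label{deep}
Fix $k$ and $X$. If all entries of $\mathbf i$ are sufficiently large, then
$\E_k\in\cA_X\Lambda_{q^{h(\mathbf i)}k}$.
\end{prop}
\begin{proof}
We have
\begin{equation}\label{prec}
\E_k^+\in\cD\,\E^+_{q^hk}
\end{equation}
for $h=\beta$ and $h=(0,0,0,0,1)$ by \eqref{back}, and for $h=(1,0,1,0,0)$ by
the symmetry in $b,c$.

Next let $h=(1,0,0,1,0)$, and let $S'$ be $S_\beta$ with $b$ and $d$ exchanged.
The function $F:=\E_k^+-S'\E^+_{q^hk}$ lies in $\cV_k$. The polynomials
\eqref{polred} are symmetric in $b,c,d$. So $F$ vanishes for
$\ga\in Wq^\la\hat\ga$ whenever $\la_n\ge1$. For $\la_n=0$ the polynomial
$\prod_i(\ga_i+\ga_i^{-1}-\td a-\td a^{-1})$ vanishes on this orbit. Multiply
$F$ by this polynomial and by a common denominator of its coefficients. Then
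Lemma \ref{basis} gives $F=0$. So \eqref{prec} also holds for this $h$.

Finally let $h=(0,1,1,0,0)$. Apply the case $(1,0,1,0,0)$ of \eqref{prec} to
$(b,a,c,d,t)$, and use \eqref{t2} on both sides. Since $h$ fixes $\td c$ and
divides $\td d$ by $q$, we obtain
\[
\prod_i(1-q\ga_i/\td d)(1-q\ga_i^{-1}/\td d)\;\E_k^+\in\cD\,\E^+_{q^hk}.
\]

Now start with \eqref{whole} and perform these steps one after another. The
shifts $(1,1,1,1,0)=(0,1,1,0,0)+(1,0,0,1,0)$, which fix $\td d$, are done last.
This gives $f(\ga)\E_k\in\CC[\ga^{\pm1}]\,\cD\,\E^+_{k'}$ with
$k'=q^{h(\mathbf i)}k$, where $f$ is a product of factors
$1-q^{1-i_3}\ga_i^{\pm1}/\td d$. For large $\mathbf i$ neither $f$ nor any of
the factors \eqref{gfactors} for $k'$ vanishes at $X$. Apply Lemma \ref{nil}.
\end{proof}

Call $y,y'\in\CC^*$ \emph{equivalent} if $y'\in q^\ZZ y^{\pm1}$. Call
$X=(\ga^\circ,z^\circ)$ \emph{reduced} if equivalent coordinates of $z^\circ$
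are equal, and similarly for $\ga^\circ$. Each orbit of $W_a\times W_a$ contains
a reduced point. The stabilizer of a reduced point is generated by the
transpositions of equal coordinates of $z^\circ$, the maps
$z_i\mapsto(z_i^\circ)^2/z_i$ for $(z_i^\circ)^2\in q^\ZZ$, and the
corresponding maps for $\ga$. So the stabilizer $\Gamma$ of any point $X$ is a
finite group generated by reflections.

\begin{lemma}\label{invt}
For each $X$ there is a finite set of roots $\al$, independent of $k$, with the
following property. If the corresponding $g_\al$ and $\td g_\al$ do not vanish
at $X$, then $\cA_X\Lambda_k$ is generated over $\cA_X$ by $N$ elements which
are $\Gamma$-invariant. This holds for each $k$ at which $\E_k$ is regular.
\end{lemma}
\begin{proof}
Let $\cL=\cA_X\Lambda_k$ and let $\m$ be the maximal ideal of $\cA_X$. Let
$s=vs_iv^{-1}$ be a reflection in $\Gamma$, say acting on $z$. Then
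$s-1=(1-z^{v\al_i})\,v\partial_iv^{-1}$. The first factor vanishes at $X$ and
the second one lies in $\cD$. By Lemma \ref{nil}, $(s-1)T_w\E_k\in\m\cL$ under a
condition of the stated kind. So $\Gamma$ preserves $\cL$ and acts trivially on
$\cL/\m\cL$. By Nakayama's lemma the $\Gamma$-averages of the $T_w\E_k$
generate $\cL$.
\end{proof}

\section{A Casoratian in the parameters}
Define an $N\times N$ matrix $M(k;\ga,z)$ by
\begin{equation}\label{M}
\E^+_{q^{-j\beta}k}=\sum_{w\in W}M_{jw}(k;\ga,z)\,T_w\E_k\qquad(0\le j<N).
\end{equation}
By \eqref{back} and Lemma \ref{nil} its entries are rational in $k,\ga,z$. Their
denominators are products of monomials, of factors $g_\al(z)$ with $\al>0$, and
of factors $J_0(k)$ and $D_\beta(q^{-j\beta}k)$. In particular, $\det M(k;X)$ is
a well-defined rational function of $k$ for each fixed point $X$.

\begin{prop}\label{cas}
For every $X\in(\CC^*)^{2n}$ the function $k\mapsto\det M(k;X)$ is not
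identically zero.
\end{prop}
\begin{proof}
Choose $m\ge1$ so large that, for $t=q^{-m}$ and general $a,b,c,d$, the finitely
many $g_\al,\td g_\al$ which occur in $M$ and in Lemma \ref{invt} are nonzero at
$X$. We will take $a,b,c,\td a$ algebraically independent over
$\mathbb Q(q,X)$, subject to one more condition given in Step 2. We work on the
line
\[
k=(xa,xb,c,d,q^{-m}),
\]
over the field $K:=\CC(x)$ with the automorphism $\phi\colon x\mapsto qx$. A
\emph{difference module} is a finite dimensional $K$-space with a bijective
semilinear action of $\phi$. Put $F:=\E_k^+$, so that the left-hand side of
\eqref{M} is $\phi^{-j}F$.

\medskip\noindent
\emph{Step 1: the case $t=1$.}
Here $T_i=s_i$ for $0<i<n$, and $Y_i$ is the rank one operator acting on $z_i$.
So the kernel satisfies the rank one case of \eqref{defeq} in each pair
$(\ga_i,z_i)$. By uniqueness in rank one it equals $\prod_i\E(\ga_i;z_i)$. Let
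$u_j$ be the rank one function $\E^+$ with parameters $(q^jxa,q^jxb,c,d)$. Then
\begin{equation}\label{perm}
\E^+(\ga;z;q^jxa,q^jxb,c,d,1)=\frac1{n!}\sum_{\sigma\in S_n}\prod_i
u_j(\ga_{\sigma(i)};z_i).
\end{equation}
Let $\mathcal R$ be the ring obtained from $K\otimes\cA$ by inverting all
$1-q^jez_i^{\pm1}$ ($j\in\ZZ$, $e\in\{xa,xb,c,d\}$) and their duals. None of
these factors vanishes on the $W_a\times W_a$-orbit of $X$. The proof of linear
independence in Lemma \ref{basis} remains valid at $t=1$. Together with
\eqref{KM} it shows that
\[
\mathcal R\,\Lambda_{(xa,xb,c,d,1)}=\bigoplus_{\sigma\in S_n}\cM_\sigma,\qquad
\cM_\sigma:=\bigoplus_{j\in\{0,1\}^n}\mathcal R\prod_i
u_{j_i}(\ga_{\sigma(i)};z_i).
\]
By Lemma \ref{nil} in rank one, $W_a\times W_a$ acts on this module, and it
permutes the $\cM_\sigma$ through its quotient $S_n\times S_n$. By the
recurrence \eqref{rec} we have $\phi\cM_\sigma=\cM_\sigma$. Now $m$ applications
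of Lemma \ref{incl} give $\Lambda_k\subset\bigoplus_\sigma\cM_\sigma$. Write
$F=\sum_\sigma F_\sigma$ accordingly. More precisely, $F_\sigma$ is a
combination of the products $\prod_iu_{m+j_i}(\ga_{\sigma(i)};z_i)$,
$j\in\{0,1\}^n$, with coefficients which are Laurent polynomials in $\ga,z$ and
rational in the parameters.

\medskip\noindent
\emph{Step 2: for each nonempty $\Omega\subset S_n$ the sum
$\sum_{\sigma\in\Omega}F_\sigma(X)$ is not identically zero in $a,b,c,d$.}
We take $x=1$, replace $(c,d)$ by $(\om c,d/\om)$, and let $\om\to0$. Give
$z^\mu$ the degree $|\mu|=\sum|\mu_i|$. None of the $T_i$ raises the degree of a
Laurent polynomial. The operators $T_0^{\pm1}$ have a simple pole at $\om=0$,
with residue a multiple of $z_1^{-1}\partial_0$, and this operator lowers the
degree by at least one. Each $Y_i^{\pm1}$ contains a single factor $T_0^{\pm1}$.
Both $\de_\rho$ and $\td\de_\rho$ are independent of $\om$ and have degree
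$|\la_\rho|$. By \eqref{D}, $D_\rho$ has a pole of exact order $|\la_\rho|$ at
$\om=0$, also for $t=q^{-j}$ with $j\ge1$. Therefore $S_\rho$ is regular at
$\om=0$, and there it sends $1$ to a constant. This constant is $1$, since
$(S_\rho1)(\hat z)=1$ identically in the parameters by \eqref{back} and
\eqref{polred}.

By \eqref{back}, $F$ is obtained from \eqref{perm} with $j=m$ by applying $m$
operators $S_\rho$. On $W$-invariant functions their product acts as a
$q$-difference operator $\hat S$ with rational coefficients. This operator
preserves each space $\cK\cM_\sigma$. Hence
\[
F_\sigma=\frac1{n!}\,\hat S\prod_iu_m(\ga_{\sigma(i)};z_i).
\]
By \eqref{Psi} below, $u_m=\kappa(\om)(1+O(\om))$, where $\kappa$ is independent
of $\ga,z$ and the second factor is holomorphic near $\om=0$. Also
$u_{m+1}/\kappa$ has at most a pole at $\om=0$. By the end of Step 1,
$F_\sigma/\kappa^n$ thus has a Laurent expansion in $\om$ whose coefficients are
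holomorphic near $X$. For $(\ga,z)$ away from the poles of $\hat S$ we have just
seen that this expansion is $1/n!+O(\om)$. So the same holds at $X$, and the
claim follows.

We now fix $a,b,c,\td a$ such that, in addition, all these sums are nonzero.

\medskip\noindent
\emph{Step 3: reduction to a statement about difference modules.}
Let $\cO$ be the local ring of $K\otimes\cA$ at $X$, let $\m$ be its maximal
ideal, and let $\Gamma$ be the stabilizer of $X$. Put
\[
\cM:=\bigoplus_\sigma\cO\cM_\sigma,\qquad \cL:=\cO\cdot\cM^\Gamma.
\]
By Lemma \ref{invt}, with the scalars extended to $K$, we have
$\Lambda_k\subset\cL$. The module $\cL$ is stable under $\phi^{\pm1}$. It has
rank $N$ by Galois descent, since $\Gamma$ acts faithfully on the field of
fractions of $\cO$. So $\cL/\m\cL$ is a difference module of dimension at
least $N$.

Suppose that $\det M(k;X)=0$ identically. Then, by \eqref{M}, the elements
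$F,\phi^{-1}F,\dots,\phi^{1-N}F$ are $K$-linearly dependent in $\cL/\m\cL$. So
$F$ generates a difference submodule of dimension less than $N$. We will get a
contradiction by showing that $F$ generates all of $\cL/\m\cL$.

For this we will use only that $F\in\cL$ and that $F$ has the property in Step
2. Both facts are preserved if $X$ and $F$ are moved by an element of
$W_a\times W_a$. So we may assume that $X=(\ga^\circ,z^\circ)$ is reduced.

\medskip\noindent
\emph{Step 4: $F$ generates $\cL/\m\cL$.}
Let $p$ run over the distinct pairs $(\ga_j^\circ,z_i^\circ)$. We use the local
invariant coordinates $\xi,\td\xi$, the algebra
$A=\CC[\xi,\td\xi]/(\xi^R,\td\xi^R)$ and the difference modules
$V_p,\bar V_p$ of Appendix B. Let $I\subset\cO$ be the ideal generated by the
$R$th powers of the local coordinates for all the $z_i$ and $\ga_j$. It is
$\Gamma$-stable. Take $R\ge2$ so large that $I\subset\m^\Gamma\cO$. Averaging
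over $\Gamma$ gives $(I\cM)^\Gamma\subset\m^\Gamma\cM^\Gamma\subset\m\cL$. So we
have surjections of difference modules
\[
\cE:=(\cM/I\cM)^\Gamma\longrightarrow\cL/\m\cL\longrightarrow
\bar\cE:=(\cM/\m\cM)^\Gamma.
\]
The $\Gamma$-orbit $\Omega$ of a permutation $\sigma$ is determined by the
numbers $n_p:=\#\{i:(\ga^\circ_{\sigma(i)},z_i^\circ)=p\}$. The stabilizer of
$\sigma$ is generated by the reflections in $\Gamma$ which act on a single
variable, together with $\prod_pS_{n_p}$. Hence
\[
\cE=\bigoplus_\Omega\bigotimes_p\Sym^{n_p}V_p,\qquad
\bar\cE=\bigoplus_\Omega\bigotimes_p\Sym^{n_p}\bar V_p,
\]
with all tensor operations taken over $K$.

We pass to solution spaces, keeping the notation. Then $V_p$ and $\bar V_p$
become $A^2$ and $\CC^2$. By Proposition \ref{galois}, difference submodules
become subspaces which are stable under $\prod_pSL_2(A)$. Under this group the
summands of $\bar\cE$ are irreducible and pairwise non-isomorphic. The functions
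in $\m\cM$ vanish at $X$. So, by Step 2, the image of $F$ has a nonzero
component in each summand of $\bar\cE$. Hence $F$ generates $\bar\cE$.

Let $\mathfrak n$ be the maximal ideal of $A$ and put
$\mathfrak u:=\bigoplus_p\slt(\mathfrak n)$. The $SL_2(A)$-orbit of $v=(1,0)$ is
dense in $A^2$, so $v^j$ generates $\Sym^j(A^2)$. Thus $\cE$ is generated by its
part of degree zero in $\xi,\td\xi$, and therefore
$\bar\cE=\cE/\mathfrak u\cE$. Since $\mathfrak u$ acts nilpotently, a submodule
of $\cE$ which maps onto $\bar\cE$ equals $\cE$. So any lift of $F$ generates
$\cE$, and $F$ generates $\cL/\m\cL$.
\end{proof}

\section{The non-symmetric function as a sum of symmetric ones}
\begin{theorem}\label{main}
Let $n\ge1$, and let $q,a,b,c,d,t$ be multiplicatively independent.
\begin{enumerate}
\item[\textup{\textbf{(a)}}] There are a set $\mathcal S\subset\ZZ_{\ge0}^5$ of
at most $(2n+1)2^nn!$ shifts and Laurent polynomials $f_h$ such that
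\begin{equation}\label{mainf}
\E(\ga;z;k)=\sum_{h\in\mathcal S}f_h(\ga,z)\,\E^+(\ga;z;q^hk).
\end{equation}
\item[\textup{\textbf{(b)}}] There is a formula \eqref{mainf} with $2^nn!$ terms
and rational functions $f_h$. For $k$ outside a proper algebraic subset one can
use in it the functions $\E^+(\ga;z;q^ja,q^jb,c,d,t)$, $0\le j<2^nn!$, and then
the coefficients are unique.
\item[\textup{\textbf{(c)}}] The function $\E(\ga;z;k)$ is not a combination,
with rational coefficients, of fewer than $2^nn!$ meromorphic functions which
are $W$-invariant in $z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Z$ be a nonempty finite subset of $(\CC^*)^{2n}$. Consider the parameters
$k'=q^{h(\mathbf i)}k$ for which all entries of $\mathbf i$ exceed a large bound
$B\ge N$. For these, $M(k')$ is regular at the points of $Z$ by
\eqref{gfactors}, and Proposition \ref{deep} applies at these points. The five
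vectors occurring in $h(\mathbf i)$ are linearly independent, and $q$ is not a
root of unity. So these $k'$ are Zariski dense in the parameter torus. By
Proposition \ref{cas}, one of them satisfies $\det M(k';X)\ne0$ for all
$X\in Z$. Then the functions $\E^+_{q^{-j\beta}k'}$ ($0\le j<N$) form an
$\cA_X$-basis of $\cA_X\Lambda_{k'}$ for each $X\in Z$, and this module contains
$\E_k$. Let $f$ be the least common denominator of the coefficients of $\E_k$ in
this basis. Then
\begin{equation}\label{block}
f\,\E_k\in\sum_{j=0}^{N-1}\cA\,\E^+_{q^{-j\beta}k'}\,,\qquad
f\in\cA,\qquad f(X)\ne0\quad(X\in Z).
\end{equation}
This already proves the first statement of (b). The second one follows from
Lemma \ref{basis}, because $\det M(q^{(N-1)\beta}k)\ne0$ for $k$ outside a
proper algebraic subset.

For (a), choose $f^{(0)}$ as in \eqref{block} for an arbitrary $Z$. Suppose that
$f^{(0)},\dots,f^{(i-1)}$ have been chosen and have common zeros. Let $Z$
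contain a point of each irreducible component of their common zero set, and
choose $f^{(i)}$ as in \eqref{block} for this $Z$. The dimension of the common
zero set drops at each step. So it is empty after at most $2n+1$ choices. By the
Nullstellensatz $\sum_il_if^{(i)}=1$ for certain $l_i\in\cA$. The corresponding
combination of the relations \eqref{block} is \eqref{mainf}.

For (c), let $\E_k=\sum_{j=1}^lr_jF_j$ with $r_j\in\cK$ and with $F_j$ invariant
under $W$ in $z$. Then $T_w\E_k=\sum_j(T_wr_j)F_j$ for all $w\in W$. So $l\ge N$
by Lemma \ref{basis}.
\end{proof}

\begin{remark}
For a shift $h$ put
$\la_h:=\big(\tfrac12(h_1+\dots+h_4)+h_5(n-i)\big)_{i=1}^n$. Let $\mu\in W\la$,
where $\la-\la_h$ is a partition for all $h\in\mathcal S$. At
$\ga=\hat\ga_\mu^{-1}$ formula \eqref{mainf} expresses $E_\mu(z;k)$ in terms of
the normalized symmetric Koornwinder polynomials of degree $\la-\la_h$ and
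parameter $q^hk$. The coefficients are $f_h(\hat\ga_\mu^{-1},z)$, with the same
$f_h$ for all such $\mu$.
\end{remark}

\begin{remark}
By (c), a formula with two terms exists only in rank one, and for $n\ge2$ the
four parts \eqref{part} do not add up to $\E_k$. The least number of terms in
(a) lies between $2^nn!$ and $(2n+1)2^nn!$. For $n=1$ the lower bound is
attained by \eqref{KM}. We do not know the exact value for $n\ge2$.
\end{remark}

\appendix
\section{Dependence of the kernel on the parameters}
\begin{lemma}
The series \eqref{series} defines a meromorphic function of $k$. It is regular
for generic $k$, and for $t=1$ with $q,a,b,c,d$ multiplicatively independent.
\end{lemma}
\begin{proof}
We recall how the terms are built, see \cite[\S5]{Sa}, \cite[\S\S4--6]{St03} and
\cite[\S2.3]{St14}. Let $I_\mu$ be the inversion set of the shortest element of
the coset in $W_a/W$ which belongs to $\mu$. It consists of $O(|\mu|)$ roots,
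all with positive constant term. Let $\cC_\al^\circ$ be the value of
$\td\cC_\al$ at $\hat\ga^{-1}$, both taken for the parameter $(a,b,c,q/d,t)$.
Then $\kappa_\mu/\kappa_0$ equals
$\prod_{\al\in I_\mu}\cC_\al^\circ/\cC_{-\al}^\circ$ times a quotient
$G_e(q^\la y)/G_e(y)$. Here $\la$ is the partition in $W\mu$, and $e$ and the
$y_i$ are monomials in the parameters. The polynomial $E_\mu(z;a,b,c,q/d,t)$
arises from $1$ by applying, for each $\al\in I_\mu$, an intertwiner
$1+(\cC_\al^\circ)^{-1}U$. Here $U$ is one of $n+1$ fixed elements of the
algebra generated by $T_1,\dots,T_n$ and $z_1^{\pm1}$. The polynomial in $\ga$
has a similar description.

Let $k$ stay in a compact set. When the constant term of $\al$ tends to
infinity, $\cC_\al^\circ$ and $\cC_{-\al}^\circ$ tend uniformly to nonzero
limits. Each $U$ raises the degree by a bounded amount, and it multiplies the
sum of the moduli of the coefficients by a factor $O(1+\text{degree})$. So,
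after multiplication of the whole series by one polynomial in $k$, its $\mu$th
term divided by $\kappa_0$ is at most
\[
q^{\frac12\sum\mu_i^2}\exp O\big(1+|\mu|\log(1+|\mu|)\big)
\]
in modulus, locally uniformly in $k,\ga,z$. This gives meromorphy. Poles can
only come from $\kappa_0$, from the Gaussian quotients, and from zeros and poles
of the $\cC^\circ_{\pm\al}$. They lie on divisors given by multiplicative
relations between $q,a,b,c,d,t$. Those relations which do not involve $a,b,c,d$
have the form $q^jt^i=1$ with $j\ne0$, so they fail at $t=1$.
\end{proof}

\section{The Galois group of a contiguous relation for $n=1$}
In this appendix $n=1$ and $u_j:=\E^+_{q^{j\beta}k}$.

\begin{lemma}
Put $C_j:=-1/D_\beta(q^{j\beta}k)$ and
\[
\Pi:=\prod_\pm(1-qaz^{\pm1})(1-qbz^{\pm1})
(1-q\td a\ga^{\pm1})(1-q\td b\ga^{\pm1}).
\]
Then
\begin{equation}\label{rec}
u_0=B\,u_1-\frac{ab(1-ab)}{1-q^2ab}\,C_0C_1\,\Pi\,u_2.
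\end{equation}
Here $B$ is symmetric in $c,d$, and it is a Laurent polynomial in $\ga,z,k$
divided by factors $1-q^jab$, $1-q^jac$, $1-q^jad$.
\end{lemma}
\begin{proof}
We write $\equiv$ (mod $u_j$) for equality up to $u_j$ times a coefficient of
the kind described for $B$. Let $\de=\de_\beta$. By \eqref{KM},
$\E=u_0+C_0\td\de(\ga)\de(z)u_1$. Solve the equation $Y\E=\ga^{-1}\E$, together
with the same equation for $\ga^{-1}$, for $Yu_0$ and $Y(\de u_1)$. Since
$\td\de(\ga)-\td\de(\ga^{-1})=(1-ab)(\ga^{-1}-\ga)$, we find
\begin{align*}
(1-ab)\,Yu_0&\equiv-C_0\,\td\de(\ga)\td\de(\ga^{-1})\de(z)\,u_1&&\pmod{u_0},\\
(1-ab)\,C_0\,Y(\de u_1)&\equiv u_0&&\pmod{u_1}.
\end{align*}
Put
\[
v_j:=(z-z^{-1})\,\frac{(1-q^jaz)(1-q^jbz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)}\,
\big(u_j(qz)-u_j(z)\big).
\]
Write out $\td aY=T_1T_0$ as in \cite[Lemmas B.2, B.5]{KM}, and eliminate
$u_j(z/q)-u_j(z)$ by the AW difference equation. This gives
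\[
\td a\,\de(z^{-1})\,Yu_0\equiv v_0\pmod{u_0},\qquad
\td a\,Y(\de u_1)\equiv q^{-1}ab\,v_1\pmod{u_1}.
\]
The two relations for $Y(\de u_1)$ express $u_0$ by $v_1$ modulo $u_1$. The two
relations for $Yu_0$, taken at $q^\beta k$, express $v_1$ by $u_2$ modulo $u_1$.
Together they give \eqref{rec}.
\end{proof}

In terms of the usual AW polynomials $p_j$, the expansion
\cite[Proposition 5.4]{KM} reads
\begin{equation}\label{Psi}
\begin{split}
u_0&=\kappa_0\,G_{q/\td d}(\ga)\,G_{q/d}(z)\,\Psi,\\
\Psi&=\sum_{j\ge0}\frac{1-q^{2j}abc/d}{1-abc/d}\,
\frac{(-\td a/d)^j\,q^{j(j+1)/2}\,(abc/d;q)_j}
{(q,ab,ac,bc,qa/d,qb/d,qc/d;q)_j}\\
&\qquad\qquad\times p_j(z;a,b,c,q/d)\,p_j(\ga;\td a,\td b,\td c,q/\td d).
\end{split}
\end{equation}
Let $\Psi(x,\om)$ be $\Psi$ for the parameters $(xa,xb,\om c,d/\om)$, whose
duals are $(x\td a,x\td b,\om\td c,\td d/\om)$. The $p_j$ are polynomials in
their parameters. By their generating function they grow at most exponentially
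in $j$, locally uniformly. The $j$th term has a factor $(x\om)^j$. So
$\Psi(x,\om)$ is meromorphic on $\CC^2$ and equals $1$ for $x\om=0$.

From now on the parameters are $(xa,xb,c,d)$, and $K$ and $\phi$ are as in
Section 6. Consider finitely many points $p=(\ga^\circ,z^\circ)\in(\CC^*)^2$, no
two of which are equivalent in both coordinates. Let $a,b,c,\td a$ be
algebraically independent over the field $\mathbb F_0$ generated by $q$ and the
coordinates of these points. For given $p$ put
\[
\xi:=\begin{cases}z-z^\circ&\text{if }(z^\circ)^2\notin q^\ZZ,\\
z+(z^\circ)^2/z-2z^\circ&\text{if }(z^\circ)^2\in q^\ZZ,\end{cases}
\]
and define $\td\xi$ in the same way from $\ga$. Fix $R\ge2$ and put
$A:=\CC[\xi,\td\xi]/(\xi^R,\td\xi^R)$, with maximal ideal $\mathfrak n$. Let
$L_p$ be the module with basis $u_0,u_1$ over the local ring of
$K[\ga^{\pm1},z^{\pm1}]$ at $p$. By \eqref{KM} and Lemma \ref{invt} it has a
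basis which is invariant under the stabilizer $\Gamma_p$ of $p$. Hence
\[
V_p:=\big(L_p/(\xi^R,\td\xi^R)L_p\big)^{\Gamma_p}
\]
is a difference module which is free of rank two over $K\otimes A$. Its quotient
$\bar V_p:=V_p/\mathfrak nV_p$ is the difference module of the recurrence
\eqref{rec} at the point $p$.

We use the Galois theory of difference modules over $K$, see \cite[Ch.~1]{PS}.
The Galois group $\mathcal G$ of $\bigoplus_pV_p$ is a linear algebraic group
over $\CC$. Taking solution spaces is an equivalence between the tensor category
generated by the $V_p$ and the representations of $\mathcal G$. The solution
space of $V_p$ is a free $A$-module of rank two, so
$\mathcal G\subset\prod_pGL_2(A)$.

\begin{prop}\label{galois}
The group $\mathcal G$ contains $\prod_pSL_2(A)$.
\end{prop}
\begin{proof}
\emph{Step 1: for each $p$ the group $\mathcal G$ maps onto $PGL_2(\CC)$.}
The recurrence at $p$ has the solution $u(x):=u_0(p)$. It has a second solution
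$u'(x)$, obtained by exchanging $c$ and $d$. Let $\theta(y):=(y,q/y;q)_\infty$.
By \eqref{Psi}, $u/\theta(xad)$ and $u'/\theta(xac)$ are holomorphic and nonzero
at $x=0$. So, over the field of Puiseux series in $x$, the module $\bar V_p$ is
the direct sum of the kernels of these two solutions. These lines have
generators on which $\phi$ acts by factors with quotient $c/d$. If another line
has slope $y\ne0$ with respect to these generators, then $\phi$ multiplies the
leading coefficient of $y$ by $(c/d)^{\pm1}$ times a rational power of $q$. So
every other line has an infinite $\phi$-orbit.

A proper algebraic subgroup of $PGL_2(\CC)$ preserves a nonempty finite subset
of $\mathbb P^1$. If the image of $\mathcal G$ were proper, some
$\Sym^j\bar V_p$ with $j\ge1$ would thus have a submodule of dimension one. Its
linear factors form a finite $\phi$-stable set of lines defined over the
algebraic closure of $K$. So one of the two kernels is algebraic over $K$, say
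that of $u$. Then $\Psi(qx,1)/\Psi(x,1)$ is algebraic over $K$. It is
meromorphic on $\CC$, so it is rational. Its Taylor coefficients lie in
$\mathbb F_0(a,b,c,\td a)$, so it is rational over this field. By algebraic
independence we may substitute $\om c$ for $c$. It follows that
$\Psi(qx,\om)/\Psi(x,\om)\in\CC(x,\om)$. Hence the coefficients of its expansion
in powers of $\om$ have all their poles in one finite set.

However, the coefficient of $\om^j$ in $\Psi(x,\om)$ is a rational function of
$x$ with poles only at $x^2ab\in\{1,q^{-1},\dots,q^{1-j}\}$. For $j\ge1$ it does
have a pole at $x^2ab=q^{1-j}$. Indeed, there $p_j(z^\circ;xa,xb,0,0)$ is a
nonzero multiple of $(xaz^\circ,xa/z^\circ;q)_j\ne0$, and similarly for the dual
polynomial. So the coefficient of $\om^j$ in $\Psi(qx,\om)/\Psi(x,\om)$ has a
pole at $x^2ab=q^{-1-j}$, for every $j\ge1$. This is a contradiction.

\medskip\noindent
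\emph{Step 2: a local invariant} (compare van Hoeij \cite{vH}).
Let a difference module have a basis $\mathbf b$, with
$\mathbf b=\mathbf A(x)\,\phi\mathbf b$, and let $x_0\in\CC^*$. For large $l$
consider
\begin{equation}\label{trans}
\mathbf A(q^{-l}x)\mathbf A(q^{1-l}x)\cdots\mathbf A(q^lx).
\end{equation}
Increasing $l$ or changing the basis multiplies this on the left and on the
right by matrices which are holomorphic and invertible at $x_0$. So the order of
its pole at $x_0$ is an invariant of the module. We call it the \emph{order} at
$x_0$. A module and the direct sum of two copies of it have the same order.

Take the module $V_p$ and $x_0=1/(az^\circ)$. By algebraic independence, the
coefficients in \eqref{rec} are regular on $q^\ZZ x_0$. Also, the only factors
of the last coefficient which can vanish there are $1-qxaz^{\pm1}$. So
\eqref{trans}, taken in a $\Gamma_p$-invariant basis, is a $2\times2$ matrix
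over the local ring $\CC\{x-x_0\}\otimes A$. Its determinant is a unit times
\[
f:=(1-x/x_0)^\nu-xa\,\xi,
\]
where $\nu=2$ if $(z^\circ)^2\in q^\ZZ$ and $\nu=1$ otherwise. As $f$ is not in
the square of the maximal ideal, some entry of the matrix is a unit. So the
matrix is equivalent to $\operatorname{diag}(1,f)$. For the module $\ad V_p$ of
$K\otimes A$-linear endomorphisms of trace zero we get
$\operatorname{diag}(f,1,f^{-1})$. We conclude:
\begin{itemize}
\item $\ad\bar V_p$ has order $\nu$ at $x_0$.
\item $\ad\bar V_{p'}$ has order $0$ at $x_0$ if the $z$-coordinates of $p$ and
$p'$ are inequivalent.
\item If $A\to\CC[\varepsilon]/(\varepsilon^2)$ is a homomorphism which does not
kill $\xi$, then $\ad V_p\otimes_A\CC[\varepsilon]/(\varepsilon^2)$ has order
$2\nu$ at $x_0$.
\end{itemize}
The same statements hold with $\ga$, $\td\xi$ and $x_0=1/(\td a\ga^\circ)$.

\medskip\noindent
\emph{Step 3.}
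By Step 2 the modules $\ad\bar V_p$ are pairwise non-isomorphic. The group
$PGL_2(\CC)$ is simple, and all its algebraic automorphisms are inner. So Step 1
and the Goursat--Kolchin--Ribet argument \cite[\S1.8]{Ka} show that $\mathcal G$
maps onto $\prod_pPGL_2(\CC)$.

Let $\mathfrak g$ be the projection of $\operatorname{Lie}\mathcal G$ to
$\bigoplus_p\slt(A)$. It maps onto $\bigoplus_p\slt(\CC)$. By the Levi--Malcev
theorem we may assume, after a change of $A$-bases, that it contains
$\bigoplus_p\slt(\CC)$. Decomposing $\mathfrak g$ under this subalgebra we get
$\mathfrak g=\bigoplus_p\slt(\CC)\otimes A_p$, with subspaces $A_p\subset A$
containing $1$. Since $\mathfrak g$ is closed under brackets, each $A_p$ is a
subalgebra.

Suppose that $A_p\ne A$. Then $A_p\cap\mathfrak n$ does not span
$\mathfrak n/\mathfrak n^2$. So some surjection
$A\to\CC[\varepsilon]/(\varepsilon^2)$ maps $A_p$ onto $\CC$. The module
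$\ad V_p\otimes_A\CC[\varepsilon]/(\varepsilon^2)$ is then semisimple under the
identity component of $\mathcal G$, and hence under $\mathcal G$. It is an
extension of $\ad\bar V_p$ by itself, so it is the direct sum of two copies of
$\ad\bar V_p$. But the surjection does not kill both $\xi$ and $\td\xi$, so this
contradicts Step 2. Thus $\mathfrak g=\bigoplus_p\slt(A)$. This Lie algebra is
perfect, so it equals the derived algebra of $\operatorname{Lie}\mathcal G$.
\end{proof}

\end{document}
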